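\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\qquad $\Box$ \bigskip}

\begin{document}

\title{The smallest polynomial matrix presenting a given nonzero spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(t)=\prod_j(1-\lambda_jt)$, where $\lambda_1>|\lambda_j|$ for $j\geq2$. Boyle and Lind asked for the least size of a primitive matrix $A(t)$ of polynomials with nonnegative coefficients such that $\det(I-A(t))=f(t)$. We prove that, over any unital subring of $\R$, it is the least $N$ for which some product $(1-a_1)\cdots(1-a_N)$ strictly dominates $f$ coefficientwise, the $a_i$ being formal power series with nonnegative coefficients and no constant term. It exceeds the least number of such factors in a factorization of $f$ by at most one.

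\medskip
{\bf Mathematics Subject Classification:} 15B48, 15A18, 37B10, 30B10
\end{abstract}

\section{Introduction}

Polynomial matrices are a standard means of describing large nonnegative matrices in little space \cite{BL,BS,KOR}. Let $S$ be a unital subring of $\R$, let $S_+=S\cap[0,\infty)$, and let $A$ be a square matrix over $tS_+[t]$. Replace each term $\alpha t^k$ of $A_{ij}$ by a path from $i$ to $j$ with $k$ edges and weight $\alpha$. The adjacency matrix $A^{\#}$ of the resulting digraph satisfies
$$\det(I-tA^{\#})=\det(I-A).$$
This polynomial records the nonzero spectrum of $A^{\#}$. For $S=\Z$ it is the reciprocal of the zeta function of a shift of finite type.

Boyle and Lind \cite[Section 1]{BL} raised the problem of determining the minimum size of a polynomial matrix that presents a given nonzero spectrum. Constructions and trace inequalities give upper and lower bounds, but we know of no earlier result that identifies the minimum.

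In this paper we characterize the minimum exactly, for primitive presentations over every $S$, by an inequality between formal power series. The criterion makes no assumption on convergence, periodicity or the location of zeros. The minimum is always attained by a matrix of the form
\begin{equation}\label{form}
\begin{pmatrix}
a_1&t&&&\\
&a_2&t&&\\
&&\ddots&\ddots&\\
&&&a_{N-1}&t\\
x_1&x_2&\ldots&x_{N-1}&x_N
\end{pmatrix}.
\end{equation}
We also show that, over $\Z$, the minimum can be computed to within one, and that computing it is NP-hard.

\section{Short overview of polynomial presentations}

Let $f(t)=\prod_{j=1}^d(1-\lambda_jt)\in S[t]$, where $d\geq1$ and the $\lambda_j$ are nonzero. We call $f$ a \emph{Perron polynomial} if $\lambda_1>0$ and $\lambda_1>|\lambda_j|$ for $j\geq2$. We write $\rho=1/\lambda_1$ and $s_k=\sum_j\lambda_j^k$. Note that $f$ is negative just to the right of $\rho$.

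A \emph{presentation} of $f$ of size $N$ is an $N\times N$ matrix $A$ over $tS_+[t]$ with $\det(I-A)=f$ whose nonzero entries form a strongly connected digraph. If $f$ is Perron, then $A^{\#}$ is primitive. We denote the least size of a presentation by $m_S(f)$. Here and below the minimum of the empty set is $\infty$.

Boyle and Handelman \cite{BH} determined when $m_\R(f)$ is finite. Kim, Ormes and Roush \cite{KOR} did the same for $m_\Z(f)$. They wrote
\begin{equation}\label{kor}
f=(1-b)(1-a_1)\cdots(1-a_n),
\end{equation}
where $b$ is a power series and the $a_i$ are polynomials, all with nonnegative coefficients and subject to further technical conditions, and converted this factorization into a polynomial matrix. Theirs is the closest earlier work to ours, and Proposition \ref{finish} is a version of their conversion.

Every Perron number is the spectral radius of $A^{\#}$ for some $A$ over $t\Z_+[t]$ of size at most two \cite{BL}. No such bound holds when the whole nonzero spectrum is prescribed, since the inequality $Ns_2\geq s_1^2$ of Johnson \cite{J} and of Loewy and London \cite{LL} persists for presentations of size $N$. Laffey, Loewy and \v Smigoc \cite{LLS} proved that $1-f^{1/N}$ has positive coefficients for all large $N$ if $f$ is Perron and every $s_k$ is positive. McNew and Ormes \cite{MO} used such roots of $f$ to bound the size of a real presentation. We will see in Example \ref{root} that roots do not detect the minimum.

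\section{Minimum size and products of power series}

We write $[g]_k$ for the coefficient of $t^k$ in $g$, with $[g]_k=0$ for $k<0$. We write $g\preceq h$ if $[g]_k\leq[h]_k$ for all $k$, and $g\prec h$ if in addition $g\neq h$.

\begin{definition}
A \emph{renewal factor} over $S$ is a formal power series $q=1-a$ with $a\in tS_+[[t]]$. We denote by $\nu_S(f)$ the least number of renewal factors over $S$ whose product is $f$.
\end{definition}

For renewal factors $q_i$ we always put $a_i=1-q_i$ and $u_i=1/q_i\succeq1$. Our main results are the following two theorems.

\begin{theorem}\label{main}
Let $f\in S[t]$ be a Perron polynomial. Then $m_S(f)$ is the least $N\geq1$ for which there are renewal factors $q_1,\ldots,q_N$ over $S$ with
$$f\prec q_1q_2\cdots q_N.$$
If it is finite, it is attained by a matrix of the form (\ref{form}).
\end{theorem}

\begin{theorem}\label{one}
Every Perron polynomial $f\in S[t]$ satisfies
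$$\nu_S(f)\leq m_S(f)\leq\nu_S(f)+1.$$
\end{theorem}

Both values occur (Section \ref{sc}), but the larger one is exceptional.

\begin{corollary}
Fix $f\in S[t]$ with $f(0)=1$, and integers $j,N\geq1$. There is at most one $x\in S$ for which $g=f-xt^j$ is Perron and $\nu_S(g)=N<m_S(g)$.
\end{corollary}

\begin{proof}
If $x<y$ both have this property, then $f-yt^j\prec f-xt^j$, and Theorem \ref{main} gives $m_S(f-yt^j)\leq N$, a contradiction.
\end{proof}

Logarithmic differentiation of $f=q_1\cdots q_N$ gives
\begin{equation}\label{log}
\sum_{k\geq1}s_kt^k=-\frac{tf'}{f}=\sum_{i=1}^N ta_i'u_i.
\end{equation}
This reduces the factorization problem to finitely many coefficients.

\begin{corollary}\label{alg}
Let $S$ be $\Z$ or $\R$, and let $f$ be a Perron polynomial that has a presentation. For all large $M$, the number $\nu_S(f)$ is the least $N$ for which
\begin{equation}\label{cong}
f\equiv q_1\cdots q_N \pmod{t^{M+1}}
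\end{equation}
is solvable in renewal factors. For $S=\Z$ there is an algorithm which, given such an $f$, finds $N$ with $m_\Z(f)\in\{N,N+1\}$ and a presentation of size at most $N+1$.
\end{corollary}

\begin{proof}
By (\ref{log}), a solution of (\ref{cong}) has $0\leq k[a_i]_k\leq s_k$ for $k\leq M$. So if (\ref{cong}) is solvable for every $M$, a diagonal argument gives $\nu_S(f)\leq N$. This proves the first claim. Over $\Z$ each congruence is decided by a finite search. List presentations and test congruences until, for some $N$, a presentation of size at most $N+1$ and an unsolvable congruence with $N-1$ factors have been found. By Theorem \ref{one} the process stops and its output is correct.
\end{proof}

\section{Special cases}\label{sc}

The proofs of the two theorems occupy Sections \ref{tools}--\ref{exact}. We first illustrate the statements.

\begin{example}\label{root}
The Perron polynomial $f=(1-t^2)(1-t^3)-t^7$ has the presentation
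$\left(\begin{smallmatrix}t^2&t\\t^6&t^3\end{smallmatrix}\right)$, and $\nu_S(f)=m_S(f)=2$. No root $f^{1/N}$ is a renewal factor, because $[f^{1/N}]_5=N^{-2}$. This obstruction is noted in \cite{LLS} for $(1-t^2)(1-t^3)$.
\end{example}

\begin{example}
Let $f=(1-t^3)(1-t^4-t^5)$, so that $\nu_S(f)=2$. If $f\preceq q_1q_2$, then
$$[a_1+a_2]_k\leq[a_1a_2-f]_k\qquad(k\geq1).$$
The inequalities for $k\leq5$ and $k=7,8$ force, up to order, $a_1\equiv t^3$ and $a_2\equiv t^4+t^5$ modulo $t^6$. By induction the right side vanishes for $k\geq6$, so $q_1q_2=f$. Hence $m_S(f)=3$ for every $S$.
\end{example}

The next result shows that no easily evaluated formula for $m_S(f)$ should be expected. For a hardness result on ordinary matrices see \cite{BC}.

\begin{proposition}
From a graph $G$ with at least one edge one can construct, in polynomial time, a Perron polynomial $f_G\in\Z[t]$ such that $\nu_S(f_G)$ and $m_S(f_G)$ equal the chromatic number of $G$ for every $S$. In particular, deciding whether $m_S(f)\leq3$ is NP-hard.
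\end{proposition}

\begin{proof}
Let the vertices be $1,\ldots,n$. Put $K=6n^3$ and $k_v=K+2n^2v+v^2$. Then $K<k_v\leq3K/2$, and $k_v+k_w$ determines $\{v,w\}$. Define
$$f_G=1-\sum_vt^{k_v}+\sum_{vw\in E(G)}t^{k_v+k_w}-2^n\sum_{3K<k\leq3nK}t^k.$$
Given a proper colouring with $N$ colours, let $a_i$ be the sum of the $t^{k_v}$ over the vertices of colour $i$. Then $c=q_1\cdots q_N-f_G\succeq0$ is divisible by $t^{2K}$ and has nonzero terms in degrees $3K+1$ and $3K+2$. The matrix (\ref{form}) with last row $(ct^{1-N},0,\ldots,0,a_N)$ presents $f_G$, and its digraph has cycles of those two lengths. So $f_G$ is Perron and $m_S(f_G)\leq N$.

Conversely, let $f_G=q_1\cdots q_N$. In degrees at most $2K$ we have $\sum_ia_i=\sum_vt^{k_v}$. Put $x_{iv}=[a_i]_{k_v}$, so that $\sum_ix_{iv}=1$. For an edge $vw$, the coefficient of $t^{k_v+k_w}$ gives
$$1\leq\sum_{i\neq j}x_{iv}x_{jw}=1-\sum_ix_{iv}x_{iw}.$$
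Giving each $v$ a colour $i$ with $x_{iv}>0$ is therefore a proper colouring.
\end{proof}

\section{Renewal factors}\label{tools}

We call a nonzero series $a\succeq0$ with $a(0)=0$ \emph{aperiodic} if the exponents occurring in it have greatest common divisor $1$. If such a series converges beyond $r>0$ and $a(r)=1$, then $r$ is a simple zero of $1-a$ and its only zero in $|t|\leq r$.

\begin{lemma}\label{ren}
Let $1-a$ be a renewal factor over $\R$ and let $u=1/(1-a)$.
\begin{enumerate}
\item If $g\succeq0$, then $[gu]_{k+j}\geq[u]_j[gu]_k$ for all $j\geq0$ and all $k$.
\item If $a$ is aperiodic, $\omega>0$ and $1<a(\omega)\leq\infty$, then $[u]_j\geq\omega^{-j}$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient $[u]_k$ is a weighted count of the compositions of $k$. Concatenation gives $[u]_{k+j}\geq[u]_j[u]_k$, which implies the first claim. For the second, replace $a$ by an aperiodic truncation whose value at $\omega$ exceeds $1$. This does not increase $u$. Now $a(r)=1$ for some $r\in(0,\omega)$, and $[u]_j\sim Cr^{-j}$ with $C>0$.
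\end{proof}

\begin{lemma}\label{moves}
Let $f$ be Perron and let $f+c=q_1\cdots q_N$, where $c\in tS_+[[t]]$ and the $q_i$ are renewal factors over $S$.
\begin{enumerate}
\item We have $a_i(\rho)\leq1$ for all $i$. If $c$ is a nonzero polynomial, then $a_i(\rho)<1$.
\item We may replace $c$ by any $\tilde c\in tS_+[[t]]$ with $\tilde c\preceq c$, changing only $q_N$.
\item If $N\geq2$ and $L\geq1$, then
$$\tilde q_1=q_1-c\,(1+a_N+\ldots+a_N^{L-1})\,u_2\cdots u_{N-1}$$
is a renewal factor, and $f+ca_N^L=\tilde q_1q_2\cdots q_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $W=u_1\cdots u_N$ we have $1/f=W/(1-cW)\succeq u_i$. So $u_i$ converges on $[0,\rho)$, and $a_i(\rho)\leq1$. If $c$ is a nonzero polynomial, then $\prod_iq_i(\rho)=c(\rho)>0$. For the second claim replace $q_N$ by $q_N-(c-\tilde c)u_1\cdots u_{N-1}$. The third follows on multiplying out.
\end{proof}

To improve the convergence of a series $a$ we would like to replace it by $a(\theta t)$ with $\theta<1$, but we must keep its first coefficients and stay in $S$. The ring $S$ is either $\Z$ or dense in $\R$. Put $\kappa=1$ in the first case, and let $\kappa>0$ be at our disposal in the second.

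\begin{definition}
Let $K\geq1$ and $0<\theta<1$. A \emph{$(K,\theta)$-damping} of $a\in tS_+[[t]]$ is a series $a^*\in tS_+[[t]]$ with $[a^*]_k=[a]_k$ for $k<K$ and
$$\theta^k[a]_k\leq[a^*]_k\leq\min\{[a]_k,\ \theta^k[a]_k+\kappa^k\}\qquad(k\geq K).$$
\end{definition}

Dampings exist, since every closed interval of length $\kappa^k$ meets $S$. To estimate their effect we use the following inequality. Let $e_i\succeq0$ with $e_i(0)=0$, and put $E_i=1/(1-e_i)$ and $E=E_1\cdots E_n$. Then
\begin{equation}\label{E}
E-1=\sum_ie_iE_i\cdots E_n\preceq\Big(\sum_ie_i\Big)E.
\end{equation}

Next we turn a well behaved factorization into a matrix. The second half of the proof follows the approach of \cite{KOR} to (\ref{kor}). The device of splitting off initial parts of a rational series is also familiar from Soittola's theorem \cite{So}.

\begin{proposition}\label{finish}
Let $f=(1-b)q_1\cdots q_n$ be a Perron polynomial, where $n\geq1$ and all factors are renewal factors over $S$. Suppose that for some $R>\rho$:
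\begin{enumerate}
\item $a_1,\ldots,a_n$ converge at $R$, and $f<0$ on $(\rho,R]$;
\item $a_1$ is aperiodic and $q_1(\rho)>0>q_1(R)$;
\item $q_i(R)>0$ for $i\geq2$.
\end{enumerate}
Then $f$ has a presentation of size $n+1$ of the form (\ref{form}).
\end{proposition}

\begin{proof}
Let $r\in(\rho,R)$ be the zero of $q_1$. Decrease $R>r$ so that $q_1$ has no other zero in $|t|\leq R$. The other $q_i$ have no zero there. Let $\bar q_i$ be the truncation of $q_i$ at degree $M$, and put
$$h_j=1-\frac{f}{\bar q_1\cdots\bar q_j}\qquad(0\leq j\leq n).$$
The truncations converge uniformly on the disc. So for large $M$ the only pole of $h_j$ in it, for $j\geq1$, is a simple real pole $r_M$, and $r_M\to r$. The residue theorem gives
$$[h_j]_k=C_{j,M}r_M^{-k}+O(R^{-k}),\qquad
C_{j,M}\to\frac{f(r)}{rq_1'(r)q_2(r)\cdots q_j(r)}>0,$$
with an error term uniform in $M$. Hence there is $k_1$, independent of the large integer $M$, such that $[h_j]_k>0$ for $k\geq k_1$ and $j\geq1$. Fix a large $M\geq k_1$. Since $h_n\equiv b$ modulo $t^{M+1}$, we have $h_n\succeq0$. From now on $q_i=1-a_i$ denotes the truncation.

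We construct series $g_n=h_n,g_{n-1},\ldots,g_0$ such that $g_j\succeq0$ and $g_j-h_j$ is a polynomial. Given $g_j$ with $j\geq1$, the difference $q_jg_j-h_{j-1}$ is a polynomial, so there is $K>n$ with $[q_jg_j]_k\geq0$ for $k>K$. Let $c_j$ be the part of $g_j$ of degree at most $K$, and put $g_{j-1}=q_j(g_j-c_j)$. This series is divisible by $t^{K+1}$, and
$$[g_{j-1}]_k=[q_jg_j]_k+[a_jc_j]_k\geq0\qquad(k>K).$$
Finally $c_0=g_0$ is a polynomial, and it is nonzero because $g_1$ is not a polynomial. We obtain
$$h_n=c_n+\sum_{j=1}^n\frac{c_{j-1}}{q_j\cdots q_n}.$$
Let $A$ be the matrix (\ref{form}) with $N=n+1$ and $x_j=c_{j-1}t^{j-N}\in tS_+[t]$. Its digraph is strongly connected since $x_1\neq0$. Taking the Schur complement of the leading $n\times n$ block gives $\det(I-A)=q_1\cdots q_n(1-h_n)=f$.
\end{proof}

\section{Dominating products}

\begin{lemma}\label{nec}
If $m_S(f)=N<\infty$, then $f\prec q_1\cdots q_N$ for some renewal factors $q_i$ over $S$.
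\end{lemma}

\begin{proof}
For $N=1$ take $q_1=1$. Let $A$ be a presentation of size $N\geq2$. Eliminating the vertex $1$ gives
$$\det(I-A)=(1-A_{11})\det(I-\tilde A),\qquad
\tilde A_{ij}=A_{ij}+\frac{A_{i1}A_{1j}}{1-A_{11}}\quad(i,j\geq2).$$
If $A_{11}=0$, then $\tilde A$ is a smaller presentation. So, by symmetry, no diagonal entry of $A$ is zero.

For $i\neq j$, add $A_{ij}$ times row $j$ of $I-A$ to row $i$. (Such operations are standard in symbolic dynamics; see \cite{BS}.) This replaces $A_{ij}$ by $A_{ij}A_{jj}$, and $A_{il}$ by $A_{il}+A_{ij}A_{jl}$ for $l\neq j$. It preserves the determinant and destroys no nonzero entry. As the digraph is strongly connected, finitely many such operations make every entry nonzero.

Now eliminate the vertices $1,\ldots,N-1$ in turn. This gives $f=q_1\cdots q_{N-1}(1-b)$ with renewal factors as pivots. The entries only increase, so by induction the entry $(N,j+1)$ after $j$ steps dominates $A_{N1}A_{12}\cdots A_{j,j+1}u_1\cdots u_j$. Hence $b\succeq cU$, where $c=A_{N1}A_{12}\cdots A_{N-1,N}\neq0$ and $U=u_1\cdots u_{N-1}$. Therefore
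$$f+c=q_1\cdots q_{N-1}\big(1-(b-cU)\big)$$
is a product of $N$ renewal factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N\geq1$ be least such that
\begin{equation}\label{rel}
f+c=q_1\cdots q_N
\end{equation}
for some renewal factors and some nonzero $c\in tS_+[[t]]$. By Lemma \ref{nec} it remains to find a presentation of size $N$ of the form (\ref{form}). If $N=1$, take the matrix $(1-f)$. Let $N\geq2$ and $n=N-1$. By minimality, all $a_i$ are nonzero in every relation (\ref{rel}). By Lemma \ref{moves} we may at any stage take $c$ to be a monomial. We improve the relation in three steps.

{\bf Step 1:} We make $a_1$ aperiodic.

Apply Lemma \ref{moves}(3) with $L=2$. The new series $\tilde a_1$ dominates $a_1+c(1+a_2+\ldots+a_N)$. If it is a series in $t^p$, then so are $c$, all the $a_i$, and hence $f$. As $f$ is Perron, $p=1$. If $S=\Z$, we also have $\tilde a_1(1)\geq2$.

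So we may assume that $a_1$ is aperiodic, that $c=\gamma t^\ell$, and that $1<a_1(\omega)\leq\infty$ for some $\omega>0$, with $\omega<1$ if $S=\Z$. Note that $\omega>\rho$. If $S$ is dense, choose $\kappa<1/\omega$. Then $\kappa\omega<1$ in both cases.

{\bf Step 2:} We make all factors converge beyond $\rho$.

Choose $\theta_0<1$ with $a_1(\theta_0\omega)>1$. By Lemma \ref{ren} there is $k_0$ such that $[u_1(\theta_0t)]_j\geq\omega^{-j}$ for $j\geq k_0$. Put $K=\ell+k_0$. For $\theta\in(\theta_0,1)$ and $i\leq n$ let $a_i^*$ be a $(K,\theta)$-damping of $a_i$, and put
$$U=u_1\cdots u_n,\qquad V=\prod_{i=1}^n\frac1{1-a_i^*},\qquad b=1-fV.$$
Since $a_1^*\succeq a_1(\theta_0t)$, Lemma \ref{ren}(1) gives
\begin{equation}\label{back}
[V]_{k-j}\leq\omega^{j-\ell}[V]_{k-\ell}\qquad(j\geq K).
\end{equation}

Let $\delta_i=a_i^*-a_i(\theta t)\succeq0$, $\delta=\sum_i\delta_i$ and $e_i=\delta_iu_i(\theta t)$. Then $V=U(\theta t)E$, and (\ref{E}) gives $E\preceq1+\delta V$. In the inequality $(f+c)U=q_N\preceq1$ replace $t$ by $\theta t$ and multiply by $E$. We get $(f+c)(\theta t)\,V\preceq1+\delta V$. Thus
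\begin{equation}\label{pert}
b\succeq(c-\pi)V,\qquad\text{where }\
\pi=\delta+\sum_{k\geq1}(1-\theta^k)\,\big|[f+c]_k\big|\,t^k.
\end{equation}
Each coefficient of $\pi$ tends to zero as $\theta\to1$, and $[\delta]_k\leq n\kappa^k$ for $k\geq K$. By dominated convergence $\pi(\omega)\to0$.

We claim that, for $\theta$ close to $1$,
\begin{equation}\label{room}
b\succeq0\qquad\text{and}\qquad[b]_k\geq\frac\gamma2[V]_{k-\ell}\quad(k\geq K).
\end{equation}
For $k<K$ we have $[b]_k=[1-fU]_k=[a_N+cU]_k\geq0$. Let $k\geq K$, and assume that the coefficients of $b$ below degree $k$ are nonnegative. For $1\leq j<K$ we then have $[fV]_{k-j}\leq0$, so
$$[V]_{k-j}\leq\sum_{l=1}^d\big|[f]_l\big|\,[V]_{k-j-l}.$$
Starting from (\ref{back}) and using downward induction on $j$, we find
$$[V]_{k-j}\leq C\omega^j[V]_{k-\ell}\qquad(j\geq1),$$
where $C$ depends only on $f,\omega,\ell$ and $K$. Now (\ref{pert}) gives $[b]_k\geq(\gamma-C\pi(\omega))[V]_{k-\ell}$. So (\ref{room}) follows by induction on $k$, once $C\pi(\omega)\leq\gamma/2$. Fix such a $\theta$.

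Choose $j\geq K$ and a positive $\tilde\gamma\in S$ with $\tilde\gamma\omega^{j-\ell}\leq\gamma/2$. This is possible because $\omega<1$ or $S$ is dense. For $\tilde c=\tilde\gamma t^j$, the inequalities (\ref{back}) and (\ref{room}) give $\tilde cV\preceq b$. Hence
$$f+\tilde c=(1-a_1^*)\cdots(1-a_n^*)\big(1-(b-\tilde cV)\big)$$
is again a relation (\ref{rel}), and $a_1^*$ is aperiodic. Its first $n$ factors converge for $|t|<\min\{\rho/\theta,1/\kappa\}$, a radius greater than $\rho$. All its factors are positive at $\rho$ by Lemma \ref{moves}(1). So $V$ converges beyond $\rho$, and so does the last factor, which equals $(f+\tilde c)V$.

{\bf Step 3:} We place a zero of $q_1$ just beyond $\rho$.

By Step 2 we may assume that, for some $R>\rho$, all $q_i$ in (\ref{rel}) converge and are positive at $R$, that $f<0$ on $(\rho,R]$, and that $a_1$ is aperiodic. As $a_N(R)<1$, the series $f+ca_N^L$ is negative at $R$ for large $L$, and it is positive at $\rho$. So the factor $\tilde q_1$ of Lemma \ref{moves}(3), which converges at $R$, satisfies $\tilde q_1(\rho)>0>\tilde q_1(R)$. Also $1-\tilde q_1\succeq a_1$ is aperiodic. By Lemma \ref{moves}(2), $f$ is the product of $\tilde q_1q_2\cdots q_n$ and one more renewal factor. Proposition \ref{finish} completes the proof.
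\end{proof}

\section{Exact factorizations}\label{exact}

Let $f=q_1\cdots q_N$ be a Perron polynomial. We call the index $i$ \emph{recurrent} if $a_i(\rho)=1$, and \emph{transient} if $a_i(\rho)<1$. By Lemma \ref{moves}(1) all factors converge absolutely for $|t|\leq\rho$. So some index is recurrent. For a recurrent $i$ the series $a_i$ is aperiodic, since $\rho$ is the only zero of $f$ in this disc.

We call the factorization \emph{heavy} if no recurrent $a_i$ converges beyond $\rho$. The factorization $f=(f^{1/N})^N$ with $N\geq2$ is typical. For $K\geq1$ write $ta_i'=p_i+w_i$, where $p_i$ is the part of degree less than $K$, and put
$$\beta_i=w_iu_i,\qquad\beta=\sum_i\beta_i.$$

\begin{lemma}\label{heavy}
Suppose that $\rho=1$ and that the factorization, over $\R$, is heavy. For every $\eta>0$ there are arbitrarily large $K$ such that $[\beta]_k\geq e^{-4\eta K}$ for all $k\geq2K$.
\end{lemma}

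\begin{proof}
For recurrent $i$ and large $K$, let $a_{i,K}$ be the part of $a_i$ of degree less than $K$. Define $r_i(K)>1$ by $a_{i,K}(r_i(K))=1$. The minimum $r(K)$ of these numbers decreases to $1$. We claim that
\begin{equation}\label{jump}
r(K)-r(K+1)\geq e^{-\eta K}
\end{equation}
for infinitely many $K$.

Otherwise $r(K)-1=O(e^{-\eta K})$. Put $\Delta_i(K)=1-a_{i,K}(1)$. An index attaining $r(K)$ then has $\Delta_i(K)\leq1-r(K)^{-K}=O(Ke^{-\eta K})$. At $x=1-K^{-3}$ we have $q_i(x)\leq\Delta_i(K)+K^{-2}$, all factors lie in $(0,1]$, and $f(x)\sim|f'(1)|K^{-3}$. So for large $K$ at most one index has $\Delta_i(K)\leq K^{-2}$. Since $\Delta_i$ is nonincreasing, the same index attains $r(K)$ for all large $K$. Its coefficients decay exponentially, which contradicts heaviness.

Take a large $K$ satisfying (\ref{jump}). Let $r=r(K+1)$ and $k\geq2K$.

\emph{Case 1: $r^{-k}\geq K^{-2}$.} Let $i$ attain $r(K+1)$. Since $a_{i,K}'\geq1/2$ on $[1,\infty)$,
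$$[a_i]_Kr^K=a_{i,K}(r_i(K))-a_{i,K}(r)\geq\tfrac12e^{-\eta K}.$$
As $r\to1$, this gives $[a_i]_K\geq e^{-2\eta K}$. By Lemma \ref{ren}(2) there is $k_0$, independent of $K$, with $[u_i]_j\geq e^{-\eta j}$ for $j\geq k_0$.

The number $r^l[1/(1-a_{i,K+1})]_l$ is the probability that a random walk from $0$, with steps in $\{1,\ldots,K\}$, visits $l$. So the interval $(k-2K-k_0,\,k-K-k_0]$ contains an integer $l\geq0$ with $[u_i]_l\geq r^{-l}/K\geq K^{-3}$. By Lemma \ref{ren}(1),
$$[\beta]_k\geq K[a_i]_K[u_i]_{k-K}\geq K^{-2}e^{-2\eta K}e^{-\eta(K+k_0)}\geq e^{-4\eta K}.$$

\emph{Case 2: $r^{-k}<K^{-2}$.} Since $s_j\to1$, the coefficients of all $p_i$ and $\beta_i$ are bounded by a constant $C$, by (\ref{log}). Below, $o(1)$ refers to $K\to\infty$ and is uniform in $k$. For transient $i$ we have
$$[p_iu_i]_k\leq C\sum_{j>K}[u_i]_j=o(1).$$
For recurrent $i$ let $v_i=1/(1-a_{i,K})$. Then $v_i\preceq u_i$ and $[v_i]_j\leq r(K)^{-j}\leq r^{-j}$. From $u_i=v_i+v_i(a_i-a_{i,K})u_i$ we get
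$$p_iu_i\preceq Ka_iu_i\preceq Ku_i\preceq Kv_i+v_i\beta_i.$$
Lemma \ref{ren}(1) gives $[v_i]_j[\beta_i]_{k-j}\leq[\beta_i]_k$. Put $J=\lceil e^{2\eta K}\rceil$. As $r(K)\geq1+e^{-\eta K}$, we obtain
$$[p_iu_i]_k\leq K^{-1}+J[\beta_i]_k+C\sum_{j\geq J}r(K)^{-j}=J[\beta_i]_k+o(1).$$
Now (\ref{log}) gives $s_k\leq(J+1)[\beta]_k+o(1)$, and the required bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
The lower bound follows from Lemma \ref{nec} and Lemma \ref{moves}(2). For the upper bound let $f=q_1\cdots q_N$. If $S=\Z$ we may assume that $\rho<1$. Indeed $\prod_j|\lambda_j|\geq1$, so otherwise $f=1-t$ and $m_\Z(f)=1$.

Suppose first that some recurrent series, say $a_1$, converges beyond $\rho$. Then $u_2\cdots u_N=q_1/f$ also converges beyond $\rho$. Write $a_1=x+y$ with nonzero $x,y\in tS_+[[t]]$; over $\Z$ this is possible because $a_1(\rho)=1$ and $\rho<1$. Choose $R>\rho$ so that all $a_i$ converge at $R$, $x(R)<1$, $q_i(R)>0$ for $i\geq2$, and $f<0$ on $(\rho,R]$. Put $\tilde q=1-y(1+x+\ldots+x^{L-1})$. Then
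$$(1-x)\tilde q=q_1+yx^L,\qquad f=(1-x-yx^L/\tilde q)\,\tilde q\,q_2\cdots q_N.$$
For large $L$ we have $\tilde q(\rho)>0>\tilde q(R)$, and $1-\tilde q$ is aperiodic. Proposition \ref{finish} gives $m_S(f)\leq N+1$.

Now suppose that the factorization is heavy. We may take $\kappa\rho<1$. For the estimates we replace $t$ by $\rho t$ and $\kappa$ by $\kappa\rho$. Thus $\rho=1$ and $\kappa<1$, and coefficients of $t^k$ are required to lie in the correspondingly rescaled copy of $S$. By Lemma \ref{heavy} we can choose $K$ as large as we please so that, with $\varepsilon=\kappa^{K/2}$,
$$[\beta]_k\geq\varepsilon^{1/2}\qquad(k\geq2K).$$

{\bf Step 1:} We choose new factors.

Let $a_i^*$ be a $(K,1/(1+\varepsilon))$-damping of $a_i$. It converges at $1+\varepsilon$. For recurrent $i$ it therefore differs from $a_i$, so $a_i^*(1)<1$ for all $i$. For recurrent $i$ we also have $a_i^*(1+\varepsilon)>a_i(1)=1$. Number the factors so that the smallest positive zero $r\in(1,1+\varepsilon)$ of any $1-a_i^*$ occurs for $i=1$.

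Increase $[a_1^*]_j$ and $[a_1^*]_{j+1}$ by admissible positive amounts, at most $\kappa^j$ and $\kappa^{j+1}$ respectively. Here $j\geq2K$ is so large that $a_1^*(1)<1$ still holds. Now $a_1^*$ is aperiodic and $a_1^*(r)>1$. So the factors $1-a_i^*$ satisfy the three conditions of Proposition \ref{finish} for some $R$ just below $r$. It remains to show that
$$b=1-\frac{f}{(1-a_1^*)\cdots(1-a_N^*)}\succeq0.$$

{\bf Step 2:} We treat the degrees below $2K$.

We have $1-b=\prod_i(1-d_i)$, where $d_i=(a_i-a_i^*)/(1-a_i^*)$. Each $d_i$ is divisible by $t^K$ and has nonnegative coefficients below degree $2K$. Since $b\equiv\sum_id_i$ modulo $t^{2K}$, we get $[b]_k\geq0$ for $k<2K$.

{\bf Step 3:} We treat the remaining degrees.

Write $\hat g(t)=g((1+\varepsilon)t)$. The implied constants below are independent of $K$ and $k$. Let $\delta_i=\widehat{a_i^*}-a_i\succeq0$. Below degree $K$ this series is dominated by $\varepsilon(1+2\varepsilon K)p_i$, and its other coefficients have sum $O(\kappa^K)=O(\varepsilon^2)$. Put $e_i=\delta_iu_i$ and $H=\sum_ie_i$. Since $[u_i]_k\leq1$, the identity (\ref{log}) gives
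$$0\leq[H]_k\leq\varepsilon(s_k-[\beta]_k)+O(K\varepsilon^2).$$
The coefficients of $1/f$ are bounded, so $B=(f-\hat f)/f$ satisfies $[B]_k=\varepsilon s_k+O(\varepsilon^2)$. For large $K$ it follows that
$$[B-H]_k\geq-\varepsilon^{3/2}\quad(k\geq0),\qquad
[B-H]_k\geq\tfrac12\varepsilon^{3/2}\quad(k\geq2K).$$

As $1-\widehat{a_i^*}=q_i(1-e_i)$, we have $1-\hat b=(1-B)E$ with $E=\prod_i(1-e_i)^{-1}$. By (\ref{E}),
$$\hat b=BE-(E-1)\succeq(B-H)E.$$
Let $\Sigma_k=\sum_{l\leq k}[E]_l$. Again by (\ref{E}), $[E]_k\leq C\varepsilon\Sigma_{k-1}$ for $k\geq1$ and a constant $C$. So for $k\geq2K$ we have $\Sigma_k\leq(1+C\varepsilon)^{2K}\Sigma_{k-2K}\leq\frac32\Sigma_{k-2K}$, and
$$[\hat b]_k\geq\tfrac12\varepsilon^{3/2}\Sigma_{k-2K}-\varepsilon^{3/2}(\Sigma_k-\Sigma_{k-2K})\geq0.$$
Thus $b\succeq0$. Returning to the original variable, Proposition \ref{finish} gives $m_S(f)\leq N+1$.
\end{proof}

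\section{Concluding Remarks}

Gaussian elimination writes $\det(I-A)$ as a product of $N$ renewal factors for every $N\times N$ matrix $A$ over $tS_+[t]$. So if reducible matrices are admitted, the minimum size for a Perron polynomial $f$ is still $\nu_S(f)$ or $\nu_S(f)+1$.

Theorem \ref{main} characterizes $m_S(f)$ exactly, but we have not turned it into an algorithm that chooses between the two values in Corollary \ref{alg}. We also have no explicit bound for $M$ in that corollary, or for the degrees of the entries of a minimal presentation. A bound on the degrees would control the order of the ordinary matrix $A^{\#}$.

\end{document}
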